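# Closed differential equations of least order for the recurrence coefficients of generalized Jacobi polynomials.

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the $m$ singular points of a generalized Jacobi weight move, the recurrence coefficients obey the Toda equations of Magnus, which contain auxiliary unknowns. We close these equations on $2m-4$ consecutive recurrence coefficients. The resulting system is algebraic, with exactly $2^m-m-1$ branches, and becomes rational when one more coefficient is adjoined. For singular points in general position, the least order of a scalar equation for $a_n^2$ or $b_n$, valid for all large $n$, is $2m-4$, unless the weight has a removable singular point or is of Akhiezer type. In these two cases the order is smaller. The equations for $m=3$ are given explicitly.

## 1. Introduction: differential equations for recurrence coefficients.

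Monic orthogonal polynomials satisfy
$$P_{n+1}(z)=(z-b_n)P_n(z)-a_n^2P_{n-1}(z).\tag{1}$$
If the weight depends on a parameter $t$, one would like to follow $a_n^2$ and $b_n$ by a differential equation whose size does not grow with $n$.

For weights made of constant multiples of $\prod_1^m(z-x_k(t))^{\alpha_k}$, Theorem 2 of Magnus [Mag1] gives $\dot a_n$ and $\dot b_n$ in terms of two auxiliary polynomials $\Theta_n,\Omega_n$. In §5 of that paper he asks, for $m=3$, for a system in $a_n,b_n$ alone, which he expects to be algebraic. In [Mag2] he asks for scalar equations.

The isomonodromic description has since been extended to all semi-classical weights [BEH], [Ber], to the unit circle [Wi], and to Laguerre–Hahn families [RW]. For $m=3$, Dai and Zhang [DZ] express the coefficients through auxiliary quantities and obtain Painlevé VI for the Hankel determinant. Equations for the coefficients themselves are known for particular weights; see for instance [BCH], [MC].

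Three questions remain, which to our knowledge have not been answered for general $m$:

1. How many recurrence coefficients make a closed system?
2. Is this system rational?
3. Could a given weight satisfy a smaller one?

The last question is not settled by counting the dimension of the Schlesinger system. Orthogonal polynomials give only very special solutions of that system, with reducible monodromy.

Theorem 1 closes the system and finds its algebraic degree. Theorem 2 determines the weights whose coefficients obey no further algebraic relation. Theorem 3 deduces the least order of the scalar equations. Integer exponents, and so pure jumps, are allowed. Confluent weights are not treated.

Several tools are borrowed. Liouville–Green analysis of these polynomials goes back to Nuttall; see [MRS]. Wronskians along the edges of a triangulation are familiar coordinates for monodromy [FG], and their asymptotics along trajectories are used in [GMN]. Lemma 2 is akin to the existence of good triangulations in [AB]. Section 6 uses Jacobi's description of hyperelliptic Jacobians [Mu].

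## 2. Generalized Jacobi weights and their differential systems.

Let $m\ge3$ and $g=m-2$. Let $S$ be a simple arc through distinct points $x_1,\dots,x_m$, and let $S_j$ be its part from $x_j$ to $x_{j+1}$. Put
$$W=\prod_1^m(z-x_k),\qquad w=\prod_1^m(z-x_k)^{\alpha_k},\qquad 2V=Ww'/w,$$
with a branch of $w$ continuous along the left side of $S$. The weight is $C_jw$ on $S_j$, and we set $C_0=C_m=0$.

The $\alpha_k$ are any complex numbers other than negative integers. Divergent integrals are defined by continuation in the exponents. We keep the $\alpha_k$ and $C_j$ fixed. The moments are then holomorphic on the universal cover $\mathcal C$ of the space of configurations $x$. We assume that no Hankel determinant vanishes identically on $\mathcal C$, which is automatic for positive weights.

**Definition.** The weight is *exceptional* in either of the following cases.

* Some $x_k$ is *removable*: $\alpha_k$ is an integer and $C_{k-1}=C_k$.
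* It is of *Akhiezer type*: $m$ is even, all $\alpha_k\in\frac12+\mathbb Z$, $C_1=C_3=\dots=C_{m-1}$, and $C_2=C_4=\dots=0$.

We recall the formulas of [Mag1, §§2–4] in monic normalization. They extend to integer exponents by continuity. Let $f$ be the Stieltjes function; it solves $Wf'=2Vf+U$ with $U$ a polynomial. Let $Q_n=\gamma_n^{-2}z^{-n-1}+\cdots$ be $fP_n$ minus its polynomial part. Then
$$Y_+=w^{1/2}\binom{P_n}{a_n^2P_{n-1}},\qquad Y_-=w^{-1/2}\binom{Q_n}{a_n^2Q_{n-1}}$$
solve
$$Y'=AY,\qquad A=\frac MW,\qquad M=\begin{pmatrix}\Omega&-\Theta\\ \Phi&-\Omega\end{pmatrix},\tag{2}$$
where $\Omega=\Omega_n$, $\Theta=\Theta_n$ and $\Phi=a_n^2\Theta_{n-1}$. We call this matrix $M_n(x)$. With $\lambda=\lambda_n=n+\frac12\sum\alpha_k$ and $\nu=2\lambda+1$,
$$\Omega=\lambda z^{g+1}+\cdots,\qquad\Theta=\nu z^g+\cdots,\qquad\deg\Phi\le g,\tag{3}$$
$$\Omega(x_k)^2-\Theta(x_k)\Phi(x_k)=V(x_k)^2,\qquad k=1,\dots,m.\tag{4}$$

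For a motion $x(t)$ and a polynomial $F$, write
$$\langle F\rangle=\sum_k\frac{\dot x_kF(x_k)}{W'(x_k)(z-x_k)},\qquad \eta=\sum_k\frac{\dot x_k\Theta(x_k)}{W'(x_k)}.$$
The deformation equations are $\dot Y_\pm=HY_\pm$ and
$$\dot A=H'+[H,A],\qquad H=\operatorname{diag}(0,\eta)-\langle M\rangle.\tag{5}$$

We call the velocity *affine* if $\dot x_k$ is an affine function of $x_k$. Equivalently,
$$\sum_k\dot x_kx_k^j/W'(x_k)=0,\qquad 0\le j<g.\tag{6}$$

Now let $\lambda$ be any number with $2\lambda\notin\{0,\pm1,\dots,\pm(m-1)\}$. Let $X_{x,\lambda}$ be the variety of all triples satisfying (3) and (4), and let $X_x$ be their union over $\lambda$.

Equation (5) is the Schlesinger system up to diagonal conjugation, and it preserves (3) and (4). For the leading coefficient of $\Theta$ this follows from the $z^{-2}$ term of (5), which gives it the derivative $\eta(2\lambda+1-\nu)=0$.

Put $\hbar=1/\lambda$ and write
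$$\Theta=\nu\theta,\qquad \hbar\Omega=z^{g+1}+\xi\theta+\rho,\qquad \deg\rho<g.$$

**Lemma 1.** *The varieties $X_{x,\lambda}$ and $X_x$ are irreducible. The $2g$ free coefficients of $\theta,\rho$ are coordinates on the dense open part of $X_{x,\lambda}$ where all $\theta(x_k)\neq0$. In these coordinates $\hbar M$ is regular at $\hbar=0$.*

Indeed, on this part (4) prescribes $m$ values of $\Phi$. They fit a polynomial of degree at most $g$ exactly when $\sum\Phi(x_k)/W'(x_k)=0$, that is, when
$$2\xi=-\sum_k\frac{(x_k^{g+1}+\rho(x_k))^2-\hbar^2V(x_k)^2}{W'(x_k)\theta(x_k)}.$$
If $\theta$ vanishes at exactly $i\ge1$ of the $x_k$, then $\Theta,\Omega,\Phi$ depend on at most $g-i$, $g+1-i$ and $i-1$ parameters, fewer than $2g$ in all. But every component has dimension at least $3g+2-m=2g$. ∎

At $\hbar=0$ we have $-\det(\hbar M)=WZ$, with $Z$ monic of degree $g$. If $WZ$ has simple zeros, the curve
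$$\Gamma:\ y^2=W(z)Z(z)$$
has genus $g$. It carries the points $(q_i,y_i)$, where $\theta(q_i)=0$ and $y_i=(\hbar\Omega)(q_i)$.

Conversely, $Z$ and $g$ such points, with distinct $q_i$ and with $y_i\ne0$, determine $\hbar M$. This is because the two leading coefficients of $\hbar\Omega$ are those of $\sqrt{WZ}$. So $(x,Z,q)$ are local coordinates there.

## 3. Closing the Toda equations.

List the coefficients as $c_{2n}=a_n^2$, $c_{2n+1}=b_n$. The *window* consists of the $2g$ terms $c_{2n-g+1},\dots,c_{2n+g}$. For $m=3$ it is $(a_n^2,b_n)$. By (1),
$$r=\frac{Q_n}{a_n^2Q_{n-1}}=\cfrac1{z-b_n-\cfrac{a_{n+1}^2}{z-\cdots}},\qquad s=\frac{a_n^2P_{n-1}}{P_n}=\cfrac{a_n^2}{z-b_{n-1}-\cfrac{a_{n-1}^2}{z-\cdots}}.$$
Write $r=\sum r_jz^{-j}$ and $s=\sum s_jz^{-j}$, so that $r_1=1$. The window is related to $r_2,\dots,r_{g+1},s_1,\dots,s_g$ by a triangular birational substitution. Adjoining $c_{2n-g}$ amounts to adjoining $s_{g+1}$.

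From (2),
$$\Theta=2\Omega r-\Phi r^2-Wr',\qquad \Phi=2\Omega s-\Theta s^2+Ws'.\tag{7}$$
In the coefficient of $z^{g+1-j}$, the unknowns $r_j$ and $s_j$ appear with the factors $2\lambda+j$ and $2\lambda-j$. So (7) defines $r_j,s_j$, for $j\le g+1$, as regular functions on $X_x$.

We now read (7) in the other direction. Write $[F]_j$ for the coefficient of $z^j$, and take the $m$ unknowns
$$\omega_j=[\Omega]_j\quad(0\le j\le g),\qquad \varphi=[\Phi]_0 .$$
Use the coefficients of $z^g,\dots,z^0$ in the first equation (7), and those of $z^g,\dots,z^1$ in the second. Given the window, they determine $\Theta$ and $\Phi-\varphi$, from the top down, as affine functions of the $\omega_j$. Thus (4) becomes *a system of $m$ quadratic equations in $m$ unknowns*.

Finally, $\dot Y_\pm=HY_\pm$ gives
$$\begin{aligned}\dot r&=-\eta r+\langle\Theta\rangle-2\langle\Omega\rangle r+\langle\Phi\rangle r^2&&\bmod z^{-g-2},\\ \dot s&=\eta s-\langle\Phi\rangle+2\langle\Omega\rangle s-\langle\Theta\rangle s^2&&\bmod z^{-g-1}.\end{aligned}\tag{8}$$

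**Theorem 1.** *Let $x$ be any configuration, let $N=2^m-m-1$, and suppose $\nu\ne\nu_*=(m+1)/(2m-1)$. For general values of the window, the quadratic system has exactly $N$ solutions. Hence (8) is a closed algebraic differential system for $2m-4$ consecutive recurrence coefficients. Moreover, for all but finitely many $\lambda$:*

*(a) If the velocity is not affine, the right-hand side of this system has exactly $N$ conjugate branches. In particular it is not rational.*

*(b) The window and $c_{2n-g}$ generate the function field of $X_{x,\lambda}$. These $2m-3$ functions therefore satisfy a rational differential system, and one irreducible relation, of degree $N$ in $c_{2n-g}$.*

To prove this, homogenize with a variable $h$. Thus $[\Omega]_{g+1}=\lambda h$, $W$ becomes $hW$ in (7), and $V$ becomes $hV$ in (4). We obtain $m$ quadrics in $\mathbb P^m$.

*Solutions at infinity.* Let $h=0$ and $d=\deg\Omega\le g$. If $\Omega$ is constant, then $\Theta=0$, and (4) gives $\Omega=0$. This is a single point $O$, where only $\varphi$ is nonzero.

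If $d\ge1$, make $\Omega$ monic. Then $\Theta=2z^{d-1}+\cdots$ and $\deg\Phi<d$. The polynomial $\Delta=\Omega^2-\Theta\Phi$ is a monic multiple of $W$ of degree $2d$, so it depends on $2d-m$ parameters.

For given $\Delta$, the triple depends on at most $d-1$ parameters. Indeed, $\omega_{d-1}$ is fixed, and $\Omega^2-\Delta$ has finitely many factorizations $\Theta\Phi$ unless it is zero. In that case $\Omega$ is fixed, $\Phi=0$, and $\Theta$ is free.

The triple determines $r_2,\dots,r_d,s_1,\dots,s_{d-1}$. So the windows which occur form a set of dimension at most
$$(2d-m)+(d-1)+2(g+1-d)=d+g-1<2g.$$
For a general window, $O$ is therefore the only solution at infinity. This condition does not involve $\lambda$.

*Multiplicity of $O$.* Translate $z$ so that $r_2=b_n=0$. For a general window we then have $\sigma=\sum x_k\ne0$. In the chart $\varphi=1$, give $\omega_j$ the order $j+1$ and $h$ the order $m$.

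Descending through (7), we find that $[\Theta]_j$ and $[\Phi-1]_j$ have order at least $j+2$. The local equations are the coefficients $E_j$ of the remainder of $\Omega^2-\Theta\Phi-h^2V^2$ modulo $W$. Up to terms of order at least $j+4$ in $E_j$, they are
$$\begin{aligned}E_j&=[\Omega^2]_j-2\omega_{j+1}+\delta_{j,g-1}\,\sigma h\qquad(j<g),\\ E_g&=[\Omega^2]_g-\nu h,\\ E_{g+1}&=[\Omega^2]_{g+1}+\sigma[\Omega^2]_{g+2}.\end{aligned}$$

The equations $E_0=\dots=E_g=0$ define a smooth curve, parametrized by $\omega_0=2\varepsilon$. Their leading terms are the recurrence of the Catalan numbers $K_j$. Hence
$$\omega_j\sim2K_j\varepsilon^{j+1},\qquad \nu h\sim4K_{m-1}\varepsilon^m,$$
and on this curve
$$E_{g+1}=4\,(K_m-2K_{m-1}/\nu)\,\varepsilon^{m+1}+O(\varepsilon^{m+2}).$$
Since $2K_{m-1}/K_m=\nu_*$, the point $O$ is isolated, of multiplicity $m+1$, when $\nu\neq\nu_*$.

A component of positive dimension would meet $h=0$, so there is none. Bézout's theorem leaves $2^m-(m+1)=N$ finite solutions. They are distinct for a general window, by Lemma 1 and generic smoothness.

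*Separation of the solutions.* We compute one more term at $\nu=\nu_*$, where $h\sim2K_m\varepsilon^m$. The term $\sigma h$ changes $\omega_g$ by $\sigma h/2$, and hence changes $h$ by $2\varepsilon\sigma h/\nu$. This changes $[\Omega^2]_{g+1}$ by $(6-4/\nu)\varepsilon^2\sigma h$. Also,
$$[\Omega^2]_{g+2}=4(K_{m+1}-3K_m)\varepsilon^{m+2}+\cdots.$$
Adding the two contributions,
$$E_{g+1}=4\sigma\Big(K_{m+1}-\frac{2K_m}{\nu_*}\Big)\varepsilon^{m+2}+\cdots=\frac{24K_m\,\sigma}{(m+1)(m+2)}\,\varepsilon^{m+2}+\cdots.$$

So the multiplicity rises by exactly one. As $\nu\to\nu_*$, exactly one finite solution tends to $O$, and the others stay bounded. On the escaping solution, $\varphi\to\infty$ and $\omega_j=o(\varphi)$.

Consider an affine function of $\varphi,\omega_0,\dots,\omega_g$, with coefficients rational in $\lambda$ and the window. Suppose they are regular at $\nu_*$, and that the coefficient of $\varphi$ is nonzero there. The function then takes on the escaping solution a value that it takes on no other.

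As $X_x$ is irreducible, the characteristic polynomial of this function is a power of its minimal polynomial. It has a simple root, so the function has degree $N$. Its discriminant remains nonzero for all but finitely many $\lambda$.

By (7), $s_{g+1}$ is such a function, which proves (b). By (8), the coefficient of $\varphi$ in $\dot s_j$ is $-\sum\dot x_kx_k^{j-1}/W'(x_k)$. Together with (6), this proves (a). ∎

## 4. Monodromy, polygons and Wronskians.

We now prepare the proof that the special matrices $M_n(x)$ are dense in $X_x$.

A *polygon* is a domain $\Pi$ bounded by $m$ disjoint simple arcs from $\infty$ to $\infty$, each cutting off one singular point. Number its corners modulo $m$, with side $k$ joining corners $k-1$ and $k$.

The solutions of $Wf'=2Vf+U$ in $\Pi$ form an affine line $\{f_0+2\pi ipw\}$. Continuing the germ of $f$ at infinity from corner $j$ gives a point $p_j$ of this line, the *colour* of that corner. The monodromy about the point behind side $k$, suitably oriented, is an affine map $g_k$ with $g_k(p_{k-1})=p_k$.

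**Lemma 2.** *If the weight is not exceptional, there is a triangulated polygon in which every side and every diagonal joins corners of different colours.*

Start with the polygon obtained by cutting from each $x_k$ to infinity on the right of $S$. By the jump formula, $p_j=C_j$ and
$$g_k(p)=C_k+e^{\pm2\pi i\alpha_k}(p-C_{k-1}).$$
No $x_k$ is removable, so each $g_k$ has at most one fixed point. The colours are not all equal, as the weight is not zero.

For $1\le j<m$, a half twist exchanging the points behind sides $j$ and $j+1$ gives a new polygon. According to its direction, it replaces $(g_j,g_{j+1})$ by
$$(g_{j+1},\,g_{j+1}g_jg_{j+1}^{-1})\quad\text{or}\quad(g_j^{-1}g_{j+1}g_j,\,g_j).$$
Only the colour $p_j$ changes. It becomes $g_{j+1}(p_{j-1})$ or $g_j^{-1}(p_{j+1})$, respectively.

If $p_{j-1}\ne p_j=p_{j+1}$, the first move makes $p_j$ differ from both neighbours. If $p_{j-1}=p_j\ne p_{j+1}$, the second move does so. We may thus make all adjacent colours different.

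Suppose that only two colours remain, alternating. A move at $j$ either keeps $p_j$ or produces a third colour. If no move produces one, every $g_k$ exchanges the two colours. The monodromy group then has order two, so the original $g_k$ are all the same involution. This is the Akhiezer case, which is excluded. So we may assume that at least three colours occur.

We finish by induction on the number of corners. If some colour occurs only once, draw all diagonals from that corner. Otherwise choose three consecutive corners of distinct colours and cut off the middle one. The smaller polygon still has at least three colours. ∎

Fix a branch of $\log z$ at each corner. For $\operatorname{Re}\lambda>0$, any system (2) in $X_{x,\lambda}$ has a unique solution
$$\psi_j=z^{-\lambda}\big((0,1)^T+O(1/z)\big)$$
at corner $j$. Continue it through $\Pi$. For each of the $2m-3$ edges $e=(i,j)$ of the triangulation, put $d_e=\det(\psi_i,\psi_j)$.

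For $M_n(x)$ we have $\psi_j=\chi_j\gamma_n^2(Y_-+2\pi ip_jY_+)$. Here $Y_-$ is built with $f_0$, and the constants $\chi_j\neq0$ come from the branches of $w^{1/2}z^{-\sum\alpha_k/2}$. Hence
$$d_e=2\pi i\,\gamma_n^2\,\chi_i\chi_j(p_i-p_j).\tag{9}$$
*The ratios of these Wronskians are independent of $n$, and locally independent of $x$.*

**Lemma 3.** *Let $\operatorname{Re}\lambda>0$. Two points of $X_{x,\lambda}$ coincide if their Wronskians $d_e$ are all nonzero and are proportional.*

Indeed, rescale the solutions $\tilde\psi_j$ of the second system by a common factor, so that the Wronskians agree. Passing from triangle to triangle, we see that one linear map of the solution spaces sends every $\psi_j$ to $\tilde\psi_j$.

The monodromy behind side $k$ has determinant $1$ and trace $2\cos\pi\alpha$, where $\alpha$ is the exponent of the point concerned. It sends $\psi_{k-1}$ to a multiple of $\psi_k$, with a factor depending only on $\lambda$ and the chosen logarithms. These data determine it, and it is not scalar. So our map intertwines the monodromies, and $G=\tilde YY^{-1}$ is single valued for corresponding fundamental matrices.

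At $x_k$, choose $\beta=\pm\alpha_k$ with $\operatorname{Re}\beta\ge0$. The solutions with exponent $\beta/2$ correspond to each other, since they span the unique eigenline for $e^{i\pi\beta}$. In a sector, all solutions are $O(|z-x_k|^{-\operatorname{Re}\beta/2}|\log(z-x_k)|)$. Thus $G$ grows at most logarithmically, and is holomorphic at $x_k$.

At infinity, bases containing $\psi_0$ and $\tilde\psi_0$ show in the same way that $G$ is bounded. So $G$ is constant. The leading term of $M$ makes it diagonal, and that of $\Theta$ makes it scalar. ∎

## 5. Large degrees and absence of further relations.

**Theorem 2.** *There is a countable union $\mathcal E$ of analytic hypersurfaces of $\mathcal C$ such that the following holds for $x\notin\mathcal E$ and every sufficiently large $n_0$. The points $M_n(x)$, $n\ge n_0$, are Zariski dense in $X_x$ if and only if the weight is not exceptional. In that case no nonzero polynomial $F$ satisfies*
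$$F(n,c_{2n-g+1},\dots,c_{2n+g})=0\quad\text{for all large }n.$$

The set $\mathcal E$ has measure zero, also among real configurations. We include in it the zeros of the Hankel determinants. The last assertion follows from density and Theorem 1. Assume first that the weight is not exceptional.

*A special configuration.* The triangulation of Lemma 2 has a dual plane tree, with $m$ leaves, $g$ vertices of valency three, and $\ell=2m-3$ edges.

Every plane tree can be realized as $B^{-1}[-1,1]$, with vertices $B^{-1}(\pm1)$, for a polynomial $B$ having no finite critical values other than $\pm1$ [LZ, §2.2]. Here $\deg B=\ell$. The arcs of $B^{-1}(i\mathbb R)$ form the dual triangulated polygon.

An orientation preserving homeomorphism of the plane carries our polygon to this one, and the singular points to the leaves. It is isotopic to the identity. The isotopy leads to a point $x^*\in\mathcal C$ at which (9) holds, with all $d_e\ne0$, for these arcs.

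Let $Z^*$ be the monic polynomial vanishing at the inner vertices. Then
$$\frac{Z^*}{W^*}=\frac{B'^2}{\ell^2(B^2-1)}.$$
Parametrize each arc by $B(z)=i\sinh\ell\tau$. With the appropriate sign of the root,
$$\sqrt{Z^*/W^*}\,dz=d\tau,\qquad \log|z|=|\tau|+\text{const}+o(1)\quad(\tau\to\pm\infty),\tag{10}$$
where the constant is the same for all arcs.

Write $\zeta=(x,\theta,\rho)$. At $\hbar=0$, choose $\zeta^*$ above $(x^*,Z^*)$, with distinct $q_i$ and with $y_i\neq0$. For $\zeta$ near $\zeta^*$, keep the arcs fixed and put
$$L_e(\zeta)=\lim\Big(\int_{z_-}^{z_+}\sqrt{Z/W}\,dz-\log z_--\log z_+\Big),$$
where $z_\pm$ tend to the two ends of $e$. Fix an edge $e_0$, and let
$$\mathcal L=(L_e-L_{e_0})_{e\ne e_0}\in\mathbb C^{2g}.$$
By (10), $\mathcal L(\zeta^*)$ is purely imaginary.

*The map $\mathcal L$ is a submersion at $\zeta^*$.* Each arc lifts to a path on $\Gamma$ from $\infty_-$ to $\infty_+$. The closed lift of a tree edge meets the corresponding path once, and meets no other. So the $2g$ differences $e-e_0$ form a basis of $H_1(\Gamma,\mathbb Q)$.

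The derivatives of $\mathcal L$ with respect to $Z$ and $x$ are the periods of
$$\frac{z^j\,dz}{2y}\quad(0\le j<g),\qquad\frac{Z\,dz}{2(z-x_k)y}\quad(1\le k\le m).$$
The first forms span the holomorphic differentials. The others are of the second kind. Their residue pairings with $z^jdz/y$ are $2x_k^j/W'(x_k)$, a matrix of rank $g$. Together these forms therefore span $H^1(\Gamma,\mathbb C)$, as required.

*Asymptotics of the Wronskians.* Let $\lambda=\lambda_n\to\infty$. We claim that, uniformly near $\zeta^*$,
$$d_e(\zeta,\lambda)=\exp\big(\lambda L_e(\zeta)+O(1)\big),\tag{11}$$
with a holomorphic error term.

On $e$, the matrix $\hbar A$ has distinct eigenvalues $\pm\mu$, and $\phi=\mu\,dz/d\tau$ is uniformly close to $1$. Diagonalize $\hbar A$ by a matrix $T$ of determinant one, holomorphic in $(\zeta,\hbar)$, smooth on the arc, and holomorphic in $1/z$ at each end. With $Y=T\tilde Y$,
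$$d\tilde Y/d\tau=\big(\lambda\phi\operatorname{diag}(1,-1)+R\big)\tilde Y,\qquad R=O(e^{-|\tau|}).$$

The solution which decays at $-\infty$ is $\exp(\lambda\int_0^\tau\phi)\,v$, where
$$v_1(\tau)=1+\int_{-\infty}^\tau(Rv)_1\,d\tau',\qquad v_2(\tau)=\int_{-\infty}^\tau e^{-2\lambda\int_{\tau'}^\tau\phi}(Rv)_2\,d\tau'.$$
Since $\operatorname{Re}(\lambda\phi)\ge|\lambda|/2$, Gronwall's inequality bounds $v$. It follows that $v_2=O(\hbar)$ and $v_1=\exp\int_{-\infty}^\tau R_{11}+O(\hbar)$. The solution which decays at $+\infty$ is similar, with the components exchanged. The Wronskian of the two, evaluated at $\tau=0$, is bounded above and away from zero.

Normalizing them to $\psi_i,\psi_j$ multiplies this Wronskian by $e^{\lambda(L_e+O(\hbar))}$, and by bounded factors with bounded inverses coming from $T$. So $d_ee^{-\lambda L_e}$ and its inverse are bounded. Taking a logarithm on a smaller ball gives (11).

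*Limit points of the orthogonal polynomial data.* Let $\zeta^0$ be near $\zeta^*$, with $\mathcal L(\zeta^0)\in(i\mathbb R)^{2g}$. The ratios $d_e/d_{e_0}$ in (9) are fixed nonzero numbers. By adding multiples of $2\pi i$, we can choose vectors $l_n$ of their logarithms such that $l_n/\lambda_n\to\mathcal L(\zeta^0)$.

By (11), the maps $\lambda_n^{-1}(\log d_e/d_{e_0})_e$ converge uniformly to the submersion $\mathcal L$. They therefore take the value $l_n/\lambda_n$ at points $\zeta_n\to\zeta^0$.

The solutions near $\zeta_n$ form a manifold of dimension $m$. Its projection to $x$ is injective by Lemma 3, and hence open. After an arbitrarily small change of $\zeta_n$ in this manifold, its configuration $x^{(n)}$ avoids the zeros of the Hankel determinants. Lemma 3 now shows that *$\zeta_n$ is the coordinate vector of $M_n(x^{(n)})$*.

*Density.* Suppose that a nonzero polynomial $F(x;\hbar,\theta,\rho)$, with coefficients meromorphic on $\mathcal C$, vanishes at $M_n(x)$ identically in $x$, for all $n\ge n_0$. Divide by a power of $\hbar$ so that $F_0=F|_{\hbar=0}\neq0$, and clear denominators near $x^*$.

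Passing to the limit along $\zeta_n$ shows that $F_0$ vanishes on $\mathcal L^{-1}((i\mathbb R)^{2g})$. As $\mathcal L$ is a submersion, this forces $F_0=0$, a contradiction.

Now form the matrix of values at $M_n(x)$, $n\ge n_0$, of the monomials of degree at most $d$ in $(\hbar,\theta,\rho)$. We have shown that its columns are independent over the meromorphic functions. For every $d$ and $n_0$, choose a nonzero maximal minor and add its zeros to $\mathcal E$. Density for $x\notin\mathcal E$ follows from Lemma 1.

*Exceptional weights.* We exhibit a closed algebraic condition satisfied by every $M_n(x)$ but not by all of $X_x$. For comparison we use the same $x$ and $\alpha_k$, with very general $C_j$. The Hankel determinants of this comparison weight do not vanish, since they are nonzero polynomials in the $C_j$.

If $x_k$ is removable, (2) has two independent solutions without logarithm at $x_k$. This is a rank condition on the first $\alpha_k+1$ Frobenius equations. It fails for the comparison weight.

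In the Akhiezer case, each local monodromy exchanges the lines of $Y_-$ and $Y_-+2\pi iC_1Y_+$. Their symmetric product changes sign about each $x_k$ and is bounded at infinity. So the symmetric square of (2) has a nonzero solution equal to $W^{1/2-d}$ times a polynomial vector of degree at most $md$, with $d$ independent of $n$. This is again a rank condition.

For the comparison weight, $g_2g_1$ is a nontrivial translation. Such a solution would then be a multiple of the square of $Y_+$, which grows like $z^{2\lambda}$. This is impossible for large $n$. ∎

## 6. Scalar equations and their order.

Add to $\mathcal E$ the configurations whose coordinates are algebraically dependent over $\mathbb Q$. Let $x(t)$ be holomorphic in a disc, and let $\mathcal K$ be the field of meromorphic functions there.

An *equation valid for large $n$* is a relation
$$F(t,n,u,\dot u,\dots,u^{(k)})=0,$$
where $F$ is one nonzero polynomial in $n,u,\dots,u^{(k)}$ over $\mathcal K$, the same for all large $n$. This uniformity is essential, since for a single $n$ the coefficient itself belongs to $\mathcal K$.

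**Theorem 3.** *Suppose that the motion is not contained in $\mathcal E$ and that its velocity is not always affine. Let $u=a_n^2$ or $u=b_n$.*

*If the weight is not exceptional, the least order of an equation for $u$ valid for large $n$ is exactly $2m-4$. The irreducible equation of this order is unique up to a factor. For large $n$, its general solution continues meromorphically wherever the $x_k(t)$ remain holomorphic and distinct.*

*If the weight is exceptional, the least order is smaller than $2m-4$.*

Here "general" excludes the solutions of one equation of lower order.

Let $X$ be the variety $X_{x(t)}$ over $\mathcal K$. It is irreducible of dimension $2g+1$. Let $D$ be the derivation given by (5). The function $u$, which is $s_1$ or $r_2$, is regular on $X$.

The functions $\lambda,u,\dots,D^{2g}u$ are algebraically dependent, which gives an equation of order at most $2g$. For an exceptional weight, the rank conditions of §5 define a proper subvariety. On it, $\lambda,u,\dots,D^{2g-1}u$ are already dependent.

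For the other weights, Theorem 2 applies for all $t$ outside a countable set. So the equations valid for large $n$ are exactly the relations among $\lambda$ and the $D^ju$ on $X$. The order and the uniqueness follow once we show that $u,\dots,D^{2g-1}u$ are independent over $\mathcal K(\lambda)$.

*Reduction to $\hbar=0$.* In the coordinates of Lemma 1, both $u$ and $\hbar D$ are regular at $\hbar=0$. Call their limits $u_0$ and $D_0$. Then
$$D_0t=0,\qquad D_0(\hbar M)=[\hbar H,\hbar M].$$
By the Jacobian criterion, it suffices to prove that $u_0,\dots,D_0^{2g-1}u_0$ are independent at one value of $t$. We choose $t$ with $x(t)\notin\mathcal E$ and with a non-affine velocity.

The flow $D_0$ preserves $Z$. Its upper right entry, evaluated at $z=q_i$, gives
$$\frac{D_0q_i}{y_i}=2\sum_k\frac{\dot x_k\,\theta(x_k)}{W'(x_k)\,\theta'(q_i)\,(x_k-q_i)}.$$
By Lagrange interpolation,
$$\sum_i\frac{q_i^j\,D_0q_i}{y_i}=2\sum_k\frac{\dot x_kx_k^j}{W'(x_k)},\qquad0\le j<g.$$
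So $D_0$ is a linear flow on the Jacobian $J$ of $\Gamma$. It is nonzero by (6).

The rational function $u_0$ is not constant on $J$. Indeed, (7) gives $b_n=-\sum q_i+\text{const}$ in the limit. It also gives $4a_n^2=[(\hbar\Omega)^2-WZ]_{2g}$, which changes when $y_1$ changes sign.

*Independence.* Suppose the functions are dependent. Then all the $D_0^ju_0$ generate a field of transcendence degree less than $2g$. Near a general point $v$, there are consequently uncountably many points $v'$ which give the same function $u_0$ along the flow.

We may take $v$ so that all zeros of $WZ$ are algebraically independent over $\mathbb Q$. Then $J$ is simple. This is clear for $g=1$. For $g\geq 2$ it follows from Zarhin's theorem [Za]: in characteristic zero, if a polynomial $\Delta$ of degree at least five has the full symmetric Galois group, the Jacobian of $y^2=\Delta(z)$ has endomorphism ring $\mathbb Z$.

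Let $v'$ lie on the Jacobian $J'$. The Zariski closure of the joint orbit in $J\times J'$ is a translate of an abelian subvariety $\mathcal A$, and the two functions $u_0$ agree on it. Since $J$ is simple, $\mathcal A$ maps onto $J$.

The subgroup $\mathcal A\cap(J\times0)$ leaves $u_0$ invariant, so it is finite. Both projections of $\mathcal A$ are therefore isogenies.

There are only countably many principally polarized abelian varieties isogenous to $J$. By Torelli's theorem, there are countably many possible curves $\Gamma'$. Each gives finitely many $Z'$, since the three branch points $x_1,x_2,x_3$ are fixed. For each $Z'$ there are countably many $\mathcal A$.

For given $\mathcal A$, two choices of $v'$ differ by a translation preserving $u_0$ on the simple variety $J'$. There are finitely many of these. Thus the $v'$ form a countable set, a contradiction.

*The general solution.* The image of $X$ under $(\lambda,u,\dots,D^{2g}u)$ is dense in the hypersurface $F=0$. By Chevalley's theorem, it contains the part where some nonzero polynomial $G(t,n,u,\dots,u^{(2g-1)})$ does not vanish. We include in $G$ the leading coefficient and the discriminant of $F$ with respect to $u^{(2g)}$.

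By uniqueness for the initial value problem, every solution of $F=0$ with $G\not\equiv0$ comes from a solution of (5). It is thus a rational function of a solution of the Schlesinger equations. Every such solution is meromorphic on $\mathcal C$, by Malgrange's theorem [Mal]. ∎

The theorem covers the usual case $x_1=t$, for almost all positions of the other points. For $m=3$ the condition on $\mathcal E$ can be dropped: the images of the motion under fixed affine maps fill an open set, and such maps do not change the order.

For $m\ge4$ some condition is necessary, since an even weight moved symmetrically has $b_n=0$. We have not determined the smallest possible $\mathcal E$, nor the exact orders for exceptional weights.

## 7. Example. The singular points $0,1,t$.

Let $u=a_n^2$, $b=b_n$ and $\delta=t(t-1)\,d/dt$. Write $V=v_2z^2+v_1z+v_0$. By (7),
$$\Omega=\lambda z^2+\kappa z+\omega,\qquad\Theta=\nu z+\vartheta,\qquad\Phi=(\nu-2)uz+\varphi,$$
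where $\vartheta=2\kappa+(\nu+1)b-1-t$. Put
$$k_1=\lambda^2-v_2^2,\qquad k_0=2\lambda\kappa-2v_1v_2+(1+t)k_1.$$
Equation (4) says that $\Theta\Phi=R_2z^2+R_1z+R_0$, with
$$\begin{aligned}R_2&=\kappa^2+2\lambda\omega-v_1^2-2v_0v_2-tk_1+(1+t)k_0,\\ R_1&=2\kappa\omega-2v_0v_1-tk_0,\\ R_0&=\omega^2-v_0^2.\end{aligned}$$

The relation $R_2=\nu(\nu-2)u$ gives $\omega$ as a quadratic polynomial in $\kappa$. Then $\kappa$ is a root of the quartic
$$\mathcal Q=R_2\vartheta^2-\nu R_1\vartheta+\nu^2R_0=\frac{\nu(5\nu-4)}{(\nu-1)^2}\,\kappa^4+\cdots.$$
This agrees with $N=4$ and $\nu_*=4/5$. The system (8) becomes
$$\begin{aligned}\delta u&=2tu+\frac{2(\nu-1)u\vartheta-R_1}{\nu},\\ \delta b&=(2t+1)b-t-(\nu+1)b^2-2b\kappa-2\omega.\end{aligned}\tag{12}$$
This is the system in $a_n,b_n$ requested in [Mag1, §5]. By Theorem 1, the quartic irrationality cannot be removed.

For the scalar equations, (5) also gives
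$$\delta\kappa=(\lambda+\kappa)t+\omega,\qquad\delta\omega=(t-1)\omega-R_1+2R_2\vartheta/\nu.\tag{13}$$
Take $\omega$ from the second equation (12) instead. Then $\mathcal Q=4\kappa^4+\cdots$ has coefficients polynomial in $t,b,\delta b$. With (13) substituted, the equation for $b_n$ is
$$\operatorname{Res}_\kappa\Big(\mathcal Q,\ \delta^2b-\big(2t+1-2(\nu+1)b-2\kappa\big)\delta b-t(t-1)(2b-1)+2b\,\delta\kappa+2\,\delta\omega\Big)=0.$$
It has degree four in $\ddot b_n$.

For $a_n^2$, take $\omega$ from $R_2=\nu(\nu-2)u$, and take $\vartheta$, hence $b$, from the first equation (12). Now $\mathcal Q$ has degree six in $\kappa$. Its resultant with the derivative of that first equation has degree six in $\ddot u$.

By Theorem 3, neither coefficient satisfies a first order equation valid for large $n$, unless one of the three points is removable.
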